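# Exact strong-coupling Mott boundary of a two-leg Bose-Hubbard ladder with magnetic flux

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Mott insulator of bosons on a two-leg flux ladder, at any integer filling and with no cutoff on the site occupation. Its boundary is usually located from the energy of one added particle or hole, which presumes that these defects do not bind. We prove that this criterion is exact, and that the strong-coupling series for the boundary converges, below a hopping strength independent of the flux and of the ladder length. We also prove that the transition is continuous. The excess density grows as the square root of the distance from the boundary, except at one flux for each side of the lobe, where it grows as the fourth root. Finally, we evaluate the boundary through fourth order, where the plaquette flux first appears explicitly, and show that the two special fluxes differ when the leg and rung hoppings are unequal.

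## I. Introduction

Optical lattices with laser-assisted tunneling expose neutral atoms to a flux of the order of one quantum per plaquette. The two-leg ladder is the smallest extended system in which such a flux matters. Its Meissner and vortex states have been observed with weakly interacting bosons [1], and experiments have since reached strong interactions [2]. Field theory and the density matrix renormalization group (DMRG) predict many superfluid and insulating phases in this regime [3].

The Mott lobes of the ladder were calculated by Keleş and Oktel [4] with mean-field theory, a second-order strong-coupling expansion, and the DMRG. Cluster mean-field theory has been applied more recently [5]. For two-dimensional lattices the expansion has been carried to third order with flux [6] or with anisotropic hopping [7], and much longer series exist for real, isotropic hopping [8–10].

The series and DMRG boundaries rest on the energy of a single defect [11]. If defects bind or form droplets, the insulator ends earlier. This happens in frustrated magnets near the point where a band minimum splits in two [12], and the ladder has such a point. The series also has to converge for an infinite system. Rigorous results leave these questions open. The stability of a gapped ground state [13,14] applies to the interior of the lobe. For the boundary, the closest result we know is that of Fernández, Fröhlich, and Ueltschi [15]. They located it to first order in the hopping on hypercubic lattices, without flux and with at most two bosons per site, and left the next order as an open problem.

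In this paper we determine the boundary of the ladder to all orders at small hopping, for every flux and integer filling. We find that no collection of defects has a lower energy per defect than a single one, so the boundary is exactly the edge of the defect band. We obtain matching upper and lower bounds on the density just outside the lobe, and we extend the explicit series from second to fourth order. The proofs require the hopping to lie below a threshold that we do not evaluate, and they do not cover the tip of the lobe.

Section II introduces the model. In Sec. III we decouple the Mott state and its single defects from all other states, and in Sec. IV we analyze the defect band. Section V gives a lower bound on the kinetic energy of nearby defects. This yields the boundary in Sec. VI and the critical behavior in Sec. VII. The series is calculated in Sec. VIII, and Sec. IX summarizes the results.

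## II. Model

We take a periodic ladder of $L$ rungs, with sites $x=(j,\sigma)$, $\sigma=1,2$, and Hamiltonian

$$H=T+\frac U2\sum_x n_x(n_x-1),\qquad T=-\sum_{x,y}F_{xy}\hat b_x^\dagger \hat b_y .\tag{1}$$

In momentum space the hopping matrix is

$$F(k)=\begin{pmatrix}2J\cos(k-\alpha)&K\\K&2J\cos(k+\alpha)\end{pmatrix}.\tag{2}$$

The phase around a plaquette is $2\alpha$, so it suffices to take $0\le\alpha\le\pi/2$. We set $U=1$ and fix $\kappa=K/J>0$. The larger eigenvalue $\lambda(k)$ of $F(k)$ has one maximum for $\alpha\le\alpha_c$ and two for $\alpha>\alpha_c$, where $2\sin\alpha_c\tan\alpha_c=\kappa$.

For the lobe with filling $n_0\ge1$, let $s_x=n_x-n_0$. Up to a constant,

$$H-\mu N=H^0+T-\nu Q,\qquad H^0=\tfrac12\sum_xs_x^2,\qquad Q=\sum_xs_x,\tag{3}$$

with $\nu=\mu-n_0+\frac12$. We call the state $s\equiv0$ the vacuum. Each sector of fixed charge $Q$ is finite dimensional, so no questions of operator domains arise.

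Throughout, $C$ denotes positive constants that depend only on $n_0$ and $\kappa$, and $A\asymp B$ means $B/C\le A\le CB$. We assume $J<J_0(n_0,\kappa)$, where $J_0>0$ is reduced finitely many times below.

## III. Convergent Block Diagonalization

We first transform $H^0+T$ by a sequence of local conjugations, in the manner of Refs. [14,16]. The weighted norm that controls large occupations is taken from Ref. [14]. Those works decouple the ground state. Here the single-defect states must be decoupled as well.

An arc $X$ is a set of $|X|$ consecutive rungs, possibly the whole ring. Let $H^0_X$ be the part of $H^0$ in $X$, and let $\Theta_X=1+H_X^0$. Let $P_X$ project on $H_X^0\le\frac12$, that is, on the vacuum and the states with one particle or one hole. These have charge $q=0,\pm1$ and $H^0_X=|q|/2$. All other states of the same charge have $H^0_X\ge|q|/2+1$.

All operators in this section conserve charge. For $V_X$ acting in $X$, we write $V_X^{\rm d}$ and $V_X^{\rm od}$ for its diagonal and off-diagonal blocks with respect to $P_X$. Interactions and generators are measured, respectively, by

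$$\|V_X\|_X=\|\Theta_X^{-1/2}V_X\Theta_X^{-1/2}\|,\qquad |S_X|_X=\max\{\|\Theta_X^{1/2}S_X\|,\|S_X\Theta_X^{1/2}\|\}.\tag{4}$$

For a translation-invariant sum $V=\sum_XV_X$, define

$$\|V\|_{(\beta)}=\frac1L\sum_Xe^{\beta|X|}\|V_X\|_X,\qquad \|V\|'_{(\beta)}=\sum_{X\ni j}e^{\beta|X|}\|V_X\|_X.\tag{5}$$

The second norm equals the first with an extra factor $|X|$ in the sum. Hence $\|V\|'_{(\beta-\zeta)}\le\|V\|_{(\beta)}/\zeta$. For generators we use $|S_X|_X$ in Eq. (5). Since $n_x\le(n_0+1)(1+s_x^2/2)$, we have $\|T\|_{(3)}\le C|J|$. This also holds for complex $J$ and $|{\rm Im}\,\alpha|\le1$, which we allow in this section.

For $X'\supset X$, the operator $\Theta_{X'}-\Theta_X\ge0$ commutes with $S_X$. It follows that $\|\Theta_{X'}^{1/2}S_X\psi\|\le|S_X|_X\|\Theta_{X'}^{1/2}\psi\|$, and likewise for $S_X^\dagger$. Therefore

$$\|[S_X,V_Y]\|_{X\cup Y}\le2|S_X|_X\|V_Y\|_Y.\tag{6}$$

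We assign each commutator to the union of its arcs. In an $m$-fold commutator, each new arc must meet the earlier ones. If the lengths of all the arcs add up to $\ell$, each new arc has at most $\ell$ positions. (The whole ring counts as $L$ positions of weight $1/L$.) Using $\ell^me^{-\zeta\ell}\le m!\,\zeta^{-m}$, we get

$$\frac1{m!}\|{\rm ad}_S^mV\|_{(\beta-\zeta)}\le\left(\frac{2\|S\|_{(\beta)}}\zeta\right)^m\|V\|_{(\beta)}.\tag{7}$$

Suppose now that the Hamiltonian is a constant plus $H^0+D+V$, where each $D_Y$ commutes with $P_Y$ and annihilates the vacuum of $Y$. Initially $D=0$ and $V=T$. The sum $\mathcal D_X=\sum_{Y\subset X}D_Y$ then commutes with $P_X$. Off the vacuum of $Y$ we have $\Theta_Y\le3H^0_Y$, so the Cauchy-Schwarz inequality gives

$$|\langle\phi,\mathcal D_X\psi\rangle|\le3\|D\|'_{(0)}\langle\phi,H^0_X\phi\rangle^{1/2}\langle\psi,H^0_X\psi\rangle^{1/2}.$$

We choose the off-diagonal generator $S_X$ that solves

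$$[H_X^0+\mathcal D_X,S_X]=V_X^{\rm od}.\tag{8}$$

To see that it exists, drop the index $X$ and put $\tilde S=\Theta^{1/2}(1-P)SP$. In the sector of charge $q$, Eq. (8) reads

$$\frac{H^0-|q|/2}{\Theta}\tilde S+\Theta^{-1/2}\mathcal D\Theta^{-1/2}\tilde S-\Theta^{-1}\tilde S\,P\mathcal DP=\Theta^{-1/2}(1-P)VP.\tag{9}$$

The first multiplier is at least $2/5$. The next two terms together are bounded by $\frac92\|D\|'_{(0)}\|\tilde S\|$. For $\|D\|'_{(0)}\le1/30$, a Neumann series gives a unique solution. The other block is treated in the same way, and $|S_X|_X\le C\|V_X\|_X$.

With $S=\sum_XS_X$, we have $[S,H^0+D]=Z-V^{\rm od}$. Here $Z$ collects the commutators $[S_X,D_Y]$ in which $Y$ meets $X$ without lying inside it. Such a $Y$ contains one of the two end rungs of $X$, so

$$\|Z\|_{(\beta)}\le4\|S\|_{(\beta)}\|D\|'_{(\beta)}.\tag{10}$$

Because an arc has only two ends, this estimate costs none of the decay rate $\beta$ of $S$.

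Conjugation by $e^S$ adds $V^{\rm d}$ to $D$, after its vacuum expectations are moved into the constant. It replaces $V$ by

$$V_{\rm new}=Z+\sum_{m\ge1}{\rm ad}_S^m\left[\frac V{m!}+\frac{Z-V^{\rm od}}{(m+1)!}\right].\tag{11}$$

We iterate with $\beta_i=2+2^{-i}$ and $\zeta_i=2^{-i-1}$, and write $\epsilon_i=\|V^{(i)}\|_{(\beta_i)}$. Assume $\epsilon_l\le4^{-l}\epsilon_0$ for $l\le i$. Then $\|D^{(i)}\|'_{(\beta_i)}\le\sum_{l<i}2\epsilon_l/\zeta_l\le8\epsilon_0$. For small $\epsilon_0$, Eqs. (7), (10), and (11) give

$$\epsilon_{i+1}\le C\left(\epsilon_0+\epsilon_i/\zeta_i\right)\epsilon_i\le C\epsilon_0\epsilon_i\le\epsilon_i/4.\tag{12}$$

This closes the induction, so the iteration converges uniformly in $L$. For real parameters each $S$ is anti-Hermitian, by uniqueness in Eq. (8). Thus $H^0+T$ is unitarily equivalent, in every charge sector, to

$$\hat H=E_0+H^0+\sum_XD_X,\tag{13}$$

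$$\|D\|_{(2)}\le C|J|,\qquad\|D-T^{\rm d}\|_{(2)}\le C|J|^2.\tag{14}$$

Each $D_X$ commutes with $P_X$, annihilates the vacuum, and is analytic in $J$ and $\alpha$. It is built only from terms inside $X$, so it is independent of $L$ when $|X|<L$. The construction respects translations and the inversion $(j,1)\leftrightarrow(-j,2)$.

## IV. Single Defect Solution

The states with one particle and no other defect are invariant under $\hat H$. On them, $\hat H-E_0$ acts as $h_L=\frac12+\sum_Xh_X$, where $h_X$ is the restriction of $D_X$. By Eq. (14), $h_L(k)$ differs by $O(e^{-L})$ from the corresponding matrix of the infinite ladder,

$$h(k)=\tfrac12-aF(k)+O(J^2),\qquad a=n_0+1.\tag{15}$$

This matrix is analytic, with a uniform error bound, for $|{\rm Im}\,k|\le1$.

For holes one reverses the sign of $s$, sets $a=n_0$, and transposes $F$, which only exchanges the legs. We therefore give all arguments for particles. Let $\varepsilon_+(k)$ and $\varepsilon_-(k)$ be the lower bands of particles and holes, and define

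$$\mu_\pm=n_0-\tfrac12\pm\min_k\varepsilon_\pm(k).\tag{16}$$

Put $\nu_+=\min\varepsilon_+$ and $M(k)=[h(k)-\nu_+]/(aJ)\ge0$. Then $M=E-F/J+O(J)$, where $E=\max_k\lambda/J$. Comparison with the diagonal entry of $F$ at $k=\alpha$ shows that $E\ge2+1/C$. Hence $M_{11}\asymp|M_{12}|\asymp1$.

By inversion symmetry $\det M$ is even in $k$, and so it is an analytic function of $\xi=\cos k$:

$$g(\xi)=\det M=4\xi^2-4E\xi\cos\alpha+E^2-\kappa^2-4\sin^2\alpha+O(J).\tag{17}$$

The error bound also holds for derivatives, so $g''\asymp1$ on $[-1,1]$. Thus $g\ge0$ has exactly one zero there, $\xi_0=\cos k_0\ge\cos\alpha-CJ$, and

$$g(\xi)\asymp(\xi-\xi_0)^2+\gamma(1-\xi),\qquad\gamma=-g'(\xi_0)\ge0.\tag{18}$$

Here $\gamma=0$ unless $k_0=0$. Since $\varepsilon_+-\nu_+\asymp Jg$, the curvature at the minimum satisfies

$$\varepsilon_+''(k_0)\asymp J\Delta,\qquad \Delta=\sin^2k_0+\gamma.$$

To find where $\Delta$ vanishes, form the same determinant with $\varepsilon_+(0)$ in place of $\nu_+$. It is strictly convex and has the sign of $\varepsilon_+(k)-\varepsilon_+(0)$. It vanishes at $\xi=1$ with slope $8\sin^2\alpha-4\kappa\cos\alpha+O(J)$. This slope has one simple zero, $\alpha_+=\alpha_c+O(J)$. The band has one minimum for $\alpha\le\alpha_+$ and two for $\alpha>\alpha_+$, and $\Delta=0$ only at $\alpha_+$. Holes define $\alpha_-$ in the same way.

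For $\alpha\le\alpha_+$, the edge $\nu_+=\varepsilon_+(0)$ is analytic in $J$. For $\alpha\ge\alpha_+$, the unknowns $\xi_0$ and $(\frac12-\nu_+)/(aJ)$ solve $g=g'=0$. The Jacobian has modulus $g''\,{\rm tr}\,M\asymp1$, so the analytic implicit function theorem applies. On either side of $\alpha_\pm$, therefore, $\mu_\pm$ is the sum of a power series in $J$ whose radius of convergence is bounded below uniformly in $\alpha$.

We also need the quadratic form of $M$. Let

$$r(k)=-M_{11}/M_{12}=[E-2\cos(k-\alpha)]/\kappa+O(J).$$

Completing the square and using $|r|\asymp1$ gives $\phi^\dagger M\phi\asymp|\phi_2-r\phi_1|^2+g|\phi_1|^2$. Write $r=r_1+e^{ik}r_2$ with $r_2=[r(k)-r(-k)]/(2i\sin k)$. Both $r_1$ and $r_2$ are analytic functions of $\xi$. Their values at $\xi_0$ are

$$p=\frac{E-2\xi_0e^{i\alpha}}\kappa+O(J),\qquad p'=\frac{2i\sin\alpha}\kappa+O(J).\tag{19}$$

Since $|r-p-p'e^{ik}|^2\le C(\xi-\xi_0)^2\le Cg$, we obtain

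$$\phi^\dagger M\phi\asymp|\phi_2-(p+p'e^{ik})\phi_1|^2+\left[(\xi-\xi_0)^2+\gamma(1-\xi)\right]|\phi_1|^2.\tag{20}$$

The right side has finite range in real space, although $h$ does not.

## V. Local Exclusion of Defects

We now show that two nearby defects always cost kinetic energy. This is a local exclusion bound of the kind used for Bose gases and anyons [17]. The difficulty here is that the band can have two minima. A one-body wave function can then vanish on a given site at no cost, so the hard core must be combined with Bose symmetry.

Let $\tau_x=|s_x{=}0\rangle\langle s_x{=}1|$ and $N_X=\sum_{x\in X}\tau_x^\dagger\tau_x$. For a one-body matrix $o$, let $\Gamma(o)=\sum o_{xy}\tau_x^\dagger\tau_y$. If $o\ge0$, then $\Gamma(o)\ge0$. With $u_j=\tau_{(j,1)}$ and $v_j=\tau_{(j,2)}$, define

$$A_j=u_{j+2}-2\xi_0u_{j+1}+u_j,\quad B_j=v_j-pu_j-p'u_{j+1},\quad\nabla_j=u_{j+1}-u_j.\tag{21}$$

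Equation (20), at the momenta of the ring, gives for the kinetic energy

$$\mathcal K=\Gamma(h-\nu_+)\asymp J\sum_j\mathcal E_j,\qquad\mathcal E_j=A_j^\dagger A_j+B_j^\dagger B_j+\gamma\nabla_j^\dagger\nabla_j.\tag{22}$$

The $\tau_x$ commute with each other and square to zero. Consequently,

$$\begin{aligned}4\xi_0\,u_ju_{j+1}&=(u_{j+2}+2\xi_0u_{j+1}-u_j)A_j,\\2pp'\,u_ju_{j+1}&=-(v_j+pu_j+p'u_{j+1})B_j.\end{aligned}\tag{23}$$

We have $\xi_0\ge\cos\alpha-CJ$, and Eq. (19) gives $|pp'|\ge\sin\alpha/C-CJ$. At every flux, therefore, one of these identities can be solved for $u_ju_{j+1}$ with bounded coefficients.

To reach more distant pairs, we solve the recurrence that defines $A_j$:

$$u_{j+m}=\mathcal U_{m-1}u_{j+1}-\mathcal U_{m-2}u_j+\sum_{i=0}^{m-2}\mathcal U_{m-2-i}A_{j+i},\qquad\mathcal U_m=\frac{\sin(m+1)k_0}{\sin k_0}.\tag{24}$$

Within an arc $X$ of $\ell$ rungs, the coefficients are at most $C\Lambda$, where $\Lambda=\min(\ell,1/\sin k_0)$.

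Take $x\ne y$ in $X$, with $x$ on rung $j$ and $y$ on the same or a later rung. Expand $\tau_y$ by Eqs. (21) and (24). The terms containing no $A$ or $B$ are multiples of $\tau_xu_j$ and $\tau_xu_{j+1}$. Since $\tau_x$ is either $u_j$ or $pu_j+p'u_{j+1}+B_j$, Eq. (23) applies to them. The result is

$$\tau_x\tau_y=\sum_{x'}\sum_{i\in X}\tau_{x'}\left(\theta_{x'i}A_i+\theta'_{x'i}B_i\right),\qquad|\theta|,|\theta'|\le C\Lambda,\tag{25}$$

where $x'$ runs over the six sites of rungs $j$, $j+1$, and $j+2$.

Let $X^+$ be $X$ extended by the next two rungs. Applying the Cauchy-Schwarz inequality to Eq. (25) and summing over pairs gives

$$N_X(N_X-1)\le C\ell^2\Lambda^2\sum_{i\in X}\left(A_i^\dagger N_{X^+}A_i+B_i^\dagger N_{X^+}B_i\right).\tag{26}$$

Both sides commute with $N_{X^+}$. In the sector $N_{X^+}=m\ge2$, the factor $N_{X^+}$ on the right equals $m-1$. We divide by it and use $m-1\le N_X+3$. The left side is then at least $\frac25(N_X-1)_+$, where the subscript denotes the positive part. For $m\le1$ this quantity vanishes.

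If $\gamma>0$, we repeat the argument with $u_{j+m}=u_j+\sum_{i<m}\nabla_{j+i}$ in place of Eq. (24). This adds terms in $\nabla_i$ and replaces $\Lambda$ by 1. We multiply this second bound by $\gamma\le C$ and add it to the first, which gives

$$\sum_{j\in X}\mathcal E_j\ge\frac{w(\ell)}C\,(N_X-1)_+,\qquad w(\ell)=\frac1{\ell^4}+\frac\Delta{\ell^2}.\tag{27}$$

## VI. Mott Boundary

We next compare the interaction between defects with their kinetic energy. Let $G=\frac12\sum_xs_x(s_x-1)$, which penalizes every $s_x\notin\{0,1\}$, and let $G_X$ be its part in $X$. With $N_1=\sum_x\tau_x^\dagger\tau_x$ we have $|Q-N_1|\le2G$. For $\nu=\nu_+ +\delta$ with $|\delta|\le J$, Eq. (13) becomes

$$\hat H-E_0-\nu Q=G+\mathcal K-\delta N_1+(\tfrac12-\nu)(Q-N_1)+\Gamma(h_L-h)+\sum_XR_X,\tag{28}$$

where $R_X=D_X-\Gamma(h_X)$. The fourth term on the right is bounded by $CJG$, and the fifth by $Ce^{-L}N_1$.

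By construction, $R_X$ annihilates the vacuum and the one-particle states of $X$. The remaining configurations are of two kinds:

- All $s_x\in\{0,1\}$ and $N_X\ge2$. We call their projector $\Pi_X$. On them $\Theta_X\le2|X|$.
- $G_X\ge1$. On them $\Theta_X\le1+|X|+2G_X\le4|X|G_X$.

Between configurations of the first kind, $T_X^{\rm d}$ is exactly the hopping $\Gamma(-aF_X)$, where $F_X$ contains the bonds assigned to $X$. Thus only $D_X-T_X^{\rm d}$ contributes to $\Pi_XR_X\Pi_X$. Define

$$\omega_X=|X|\left(\|D_X\|_X/J+\|D_X-T^{\rm d}_X\|_X/J^2\right).$$

Using $\|\Gamma(h_X)\|\le2|X|\,\|h_X\|$, we find in any state and for any $0<\theta\le1$

$$\begin{aligned}|\langle R_X\rangle|&\le C\omega_X\left[J^2\langle\Pi_X\rangle+2J\langle\Pi_X\rangle^{1/2}\langle G_X\rangle^{1/2}+J\langle G_X\rangle\right]\\&\le C\omega_X\left[(\theta+J)\langle G_X\rangle+2J^2\theta^{-1}\langle\Pi_X\rangle\right].\end{aligned}\tag{29}$$

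Equation (14) gives $\sum_{X\ni j}|X|^4\omega_X\le C$. We can therefore fix $\theta$, independently of $J$, so that the terms in $G_X$ sum to at most $G/4$. Since $\Pi_X\le(N_X-1)_+$, Eqs. (22) and (27) give

$$J^2\sum_X\omega_X\Pi_X\le CJ^2\sum_j\mathcal E_j\le CJ\,\mathcal K .$$

The induced interaction is thus smaller than the kinetic energy by a factor of order $J$, whatever its sign and however many defects are present. For small $J$,

$$\tfrac12(G+\mathcal K)-(\delta+Ce^{-L})N_1\le\hat H-E_0-\nu Q\le\tfrac32(G+\mathcal K)-(\delta-Ce^{-L})N_1.\tag{30}$$

Set $\delta=0$, use $N_1\le Q+2G$, and take $L$ large. At $Q=0$ the lower bound is at least $G/4$, so the vacuum is the unique ground state of $\hat H$ in that sector. Let $E(N)$ be the ground-state energy of $H$ with $N$ bosons, and let $N_0=2n_0L$. The sectors $Q>0$, and the same argument for holes, give

$$\boxed{E(N_0\pm m)-E(N_0)\ge\pm m\mu_\pm-Cme^{-L}\quad\text{for all }m\ge1.}\tag{31}$$

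The single-defect states attain this bound for $m=1$ as $L\to\infty$.

For $\mu_-<\mu<\mu_+$ and large $L$, the grand-canonical ground state is therefore unique and has exactly $N_0$ bosons. Its gap to charged excitations tends to $\min(\mu_+-\mu,\mu-\mu_-)$. No bound state or droplet ends the insulator earlier. The next section shows that the density leaves $n_0$ immediately beyond these points.

## VII. Critical Behavior

Let $\delta=\mu-\mu_+$ with $0<\delta\le J/C$, and define a length $\ell_\delta$ by $Jw(\ell_\delta)=\delta$. Let $-L\mathcal P(\delta)$ be the lowest eigenvalue of $\hat H-E_0-\nu Q$. We cut the ladder into boxes of $\ell$ rungs. The leftover rungs do not matter as $L\to\infty$.

For a lower bound on the energy, take $\ell$ to be a small fixed multiple of $\ell_\delta$, rounded to an integer. Equation (27) then gives $\mathcal K/2\ge2\delta\sum_X(N_X-1)_+$, summed over the boxes. By Eq. (30), each box contributes at least $-2\delta$ for large $L$. Hence $\mathcal P\le C\delta/\ell_\delta$.

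For an upper bound on the energy, place one particle in each box, with a wave function proportional to

$$\phi_1(j)=e^{ik_0j}\chi(j/\ell),\qquad\phi_2(j)=p\phi_1(j)+p'\phi_1(j+1).$$

Here $\chi$ is a fixed smooth function supported in $[\frac14,\frac34]$. On this function the combination $B_j$ vanishes and $A_j$ is $O(\ell^{-2}+\ell^{-1}\sin k_0)$. When $\gamma>0$, $\nabla_j$ is $O(\ell^{-1})$. Terms of $\mathcal K$ that connect different boxes have zero expectation, and $G=0$. The kinetic energy per box is thus at most $CJw(\ell)$. Taking $\ell$ to be a large fixed multiple of $\ell_\delta$ makes the energy per box in Eq. (30) less than $-\delta/2$. The two bounds give, for large $L$,

$$\mathcal P(\delta)\asymp\delta/\ell_\delta.\tag{32}$$

The function $\mathcal P$ is convex and nonnegative, and $\mathcal P(0)\to0$. In any ground state, the excess density $\rho=|N-N_0|/L$ therefore lies between $[\mathcal P(\delta)-\mathcal P(0)]/\delta$ and $\mathcal P(2\delta)/\delta$. Thus $\rho\asymp1/\ell_\delta$. Just outside either side of the lobe, and uniformly in the flux, we obtain

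$$\boxed{|\mu-\mu_\pm|\asymp\varepsilon_\pm''(k_0)\,\rho^2+J\rho^4.}\tag{33}$$

Since the density is monotonic in $\mu$, Eqs. (31) and (33) prove that $\mu_\pm$ are the exact thermodynamic boundaries and that the transition is continuous.

For $\alpha\ne\alpha_\pm$ the density exponent is $1/2$, whether the band has one minimum or two. At $\alpha=\alpha_\pm$ it is $1/4$. The square root is expected from scaling theory [18], and a fourth root has been reported for a frustrated spin chain near saturation [19]. Equation (33) establishes both for the ladder, together with the crossover between them.

## VIII. Strong-Coupling Expansion

It remains to calculate $\varepsilon_\pm$. The eigenvalues of $h_L$ and $h$ differ by $O(e^{-L})$ on a fixed disk of complex $J$. Their Taylor coefficients therefore agree as $L\to\infty$, and we may obtain them from ordinary degenerate perturbation theory on a finite ring. We use Bloch's effective Hamiltonian [20], organized by linked clusters as in Ref. [8].

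A sequence of hops between single-defect states contributes the product of its matrix elements times a factor $W$. Let $E_1,E_2,\ldots$ be the excitation energies of the intermediate states, in order of occurrence. The factor vanishes if the last of them is zero. Otherwise,

$$\begin{gathered}W(E_1)=-\frac1{E_1},\qquad W(E_1,E_2)=\frac1{E_1E_2},\qquad W(0,E_2)=-\frac1{E_2^2},\\W(E_1,E_2,E_3)=-\frac1{E_1E_2E_3},\qquad W(0,E_2,E_3)=\frac{E_2+E_3}{E_2^2E_3^2},\\W(E_1,0,E_3)=\frac1{E_1E_3^2},\qquad W(0,0,E_3)=-\frac1{E_3^3}.\end{gathered}\tag{34}$$

Disconnected clusters cancel once the vacuum energy is subtracted, because the wave operator factorizes over them.

Let $a,b,c,d,f$ be the squared single-site amplitudes for the changes $0\leftrightarrow1$, $-1\leftrightarrow0$, $1\leftrightarrow2$, $-2\leftrightarrow-1$, and $2\leftrightarrow3$ of $s$. Then

$$(a,b,c,d,f)=\begin{cases}(n_0+1,\;n_0,\;n_0+2,\;n_0-1,\;n_0+3)&\text{particles},\\(n_0,\;n_0+1,\;n_0-1,\;n_0+2,\;n_0-2)&\text{holes}.\end{cases}$$

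Table I lists all connected clusters through fourth order. Each weight is a sum over at most 24 orderings, and it multiplies the product of the $F_{xy}$ along the hops.

**Table I.** Cluster weights. Paths begin at the defect, and a doubled bond is crossed once in each direction. The vacuum weight of two adjacent doubled bonds is $w_v=8a^2b^2-2ab(a+b)^2-\frac43ab(ad+bc)$.

| Cluster | Weight |
|---|---|
| One step | $-a$ |
| Two steps | $-ab$ |
| Doubled bond at the defect | $2ab-bc/2$ |
| Three steps | $-ab(a+b)$ |
| One bond crossed three times | $abc/4$ |
| One step, doubled bond at its start | $3a^2b-abc/2$ |
| One step, doubled bond at its end | $-abc/4$ |
| Four steps | $w_0=-ab(a^2+3ab+b^2)$ |
| Two steps, first bond tripled | $w_1=ab(-3a^2+2ab+\frac34ac+\frac12bc-\frac38cd)$ |
| Two steps, second bond tripled | $w_2=ab(2ab-\frac18ac+\frac14bc-\frac38cd)$ |
| Two steps, doubled bond at the start | $w_3=ab(4a^2+3ab-\frac12ac-\frac12bc)$ |
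| Two steps, doubled bond at the middle | $w_4=ab(-4a^2+3ab-b^2+\frac14ac-\frac43ad)$ |
| Two steps, doubled bond at the end | $w_5=ab(-a^2+ab+\frac18ac-\frac34bc)$ |
| One bond crossed four times | $w_6=\frac18bc(bc-a^2)-\frac1{24}bcdf-4a^2b^2+\frac12abcd$ |
| Two doubled bonds, defect at the center | $w_7=\frac14bc(bc-a^2)-\frac15b^2cf+\frac12abc(3a-c)-w_v$ |
| Two doubled bonds, defect at an end | $w_8=ab(-3a^2+ab+bc-\frac14ac-\frac9{16}cd)-\frac18b^3c-w_v$ |
| Oriented plaquette | $w_9=ab(6a^2+15ab+4b^2-\frac32ac-\frac94bc)-\frac18b^3c$ |

As an example, number the hops of the four-step path starting from the defect. The orderings 2341, 2431, 3241, 3421, 4231, and 4321 give $-ab$ times $a^2$, $ab/2$, $ab$, $ab$, $ab/2$, and $b^2$. Orderings that end in hop 2 or hop 3 sum to zero, and those that end in hop 4 have $W=0$.

For the plaquette, the orderings that end in hops 1, 2, and 3 give, respectively,

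$$-bc\left(\tfrac12a^2+ab+\tfrac18b^2\right),\quad ab\left(a^2+2ab-\tfrac12ac-\tfrac34bc\right),\quad ab\left(a^2+ab-\tfrac12ac-\tfrac12bc\right).$$

Subtracting the vacuum value $4w_0$ from their sum gives $w_9$.

To embed the clusters in the ladder, let

$$z_2=2J^2+K^2,\qquad z_4=2J^4+K^4,\qquad\Phi=4J^2K^2\cos2\alpha,$$

and let $\tilde F_{xy}=|F_{xy}|^2F_{xy}$. Removing backtracking and closed walks from the powers of $F$ gives the sums over self-avoiding paths of two, three, and four steps:

$$F^2-z_2,\qquad F^3-2z_2F+\tilde F,\qquad F^4-3z_2F^2+F\tilde F+\tilde FF+z_2^2-z_4-\Phi.\tag{35}$$

The terms containing $\tilde F$ are $O(J^3)$, while the two bands at a given $k$ are separated by an amount of order $J$. Up to $O(J^5)$, we may thus replace $F$ by $\lambda$, and $\tilde F$ by its expectation $\eta=J^3\partial_J\lambda+K^3\partial_K\lambda$. Using $c=2a-b$, we find

$$\varepsilon_\pm=\tfrac12-a\lambda-ab\lambda^2+\left(3ab-\tfrac12bc\right)z_2-ab\left[(a+b)(\lambda^3+2\eta)-\left(5a+2b-\tfrac34c\right)z_2\lambda\right]+\varepsilon^{(4)}+O(J^5),\tag{36}$$

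$$\begin{aligned}\varepsilon^{(4)}={}&w_0(\lambda^4-3z_2\lambda^2+2\lambda\eta+z_2^2-z_4-\Phi)+(w_3+w_4+w_5)z_2(\lambda^2-z_2)\\&+(w_1+w_2-w_3-2w_4-w_5)(\lambda\eta-z_4)+w_6z_4+\left(\tfrac12w_7+w_8\right)(z_2^2-z_4)+w_9\Phi.\end{aligned}\tag{37}$$

The part of $\varepsilon_\pm$ that is not a function of $\lambda$ has slope $O(J^3)$ in $\xi$. The rest rises at least quadratically in $\xi$, with a coefficient of order $J$. Evaluating Eq. (36) at the maximum of $\lambda$ therefore gives the band edge up to $O(J^5)$, uniformly in the flux. At that maximum,

$$\begin{aligned}\lambda&=2J\cos\alpha+K,&\eta&=2J^3\cos\alpha+K^3&&(\alpha\le\alpha_c),\\\lambda&=\sqrt{4J^2+K^2/\sin^2\alpha},&\eta&=(4J^4+K^4/\sin^2\alpha)/\lambda&&(\alpha\ge\alpha_c).\end{aligned}\tag{38}$$

Equations (16) and (36)–(38) give the boundary of every lobe. For $n_0=1$,

$$\begin{aligned}\mu_+={}&1-2\lambda-2\lambda^2+\tfrac92z_2-6\lambda^3+\tfrac{39}2z_2\lambda-12\eta\\&-22\lambda^4+75z_2\lambda^2-30\lambda\eta-\tfrac{549}{20}z_2^2-\tfrac{477}{40}z_4+\tfrac{849}8\Phi+O(J^5),\\[4pt]\mu_-={}&\lambda+2\lambda^2-6z_2+6\lambda^3-18z_2\lambda+12\eta\\&+22\lambda^4-76z_2\lambda^2+32\lambda\eta+16z_2^2+22z_4-126\Phi+O(J^5).\end{aligned}\tag{39}$$

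Through second order, Eq. (36) reproduces the defect energies of Ref. [4]. For $K=J$, its third order agrees with Ref. [6] at coordination number three. The weights also apply to other bipartite lattices, which gives two independent tests of the fourth order at $n_0=1$:

- For a chain, Eq. (37) gives $J^4(-\frac{513}{20}+64\cos2k-44\cos4k)$ for particles and $J^4(64\cos2k-44\cos4k)$ for holes. Both agree with Ref. [9].
- For the square lattice at $k=0$, we set $\lambda=4J$, $\eta=4J^3$, $z_2=4J^2$, $z_4=4J^4$, and $\Phi=8J^4$. The particle and hole coefficients are $-9499/10$ and $-616$. Their sum, $-15659/10$, is the gap coefficient of Ref. [8].

The series also locates the fluxes $\alpha_\pm$. Since $\eta=J^2\lambda+(K^2-J^2)K\partial_K\lambda$, the band through third order is a monotonic function of $\lambda(k)$ evaluated at a renormalized rung hopping, $K[1+2b(a+b)(K^2-J^2)]$. Its curvature at $k=0$ vanishes when

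$$2\sin\alpha_\pm\tan\alpha_\pm=\frac KJ\left[1+2b_\pm(2n_0+1)(K^2-J^2)+O(J^3)\right],\tag{40}$$

with $b_+=n_0$ and $b_-=n_0+1$.

For $K>J$ and small hopping, $\alpha_c<\alpha_+<\alpha_-$. In the window between $\alpha_+$ and $\alpha_-$, particles have two band minima while holes in the same insulator have one. For $K<J$ the order is reversed.

## IX. Conclusion

We have shown that, at strong coupling, the Mott boundary of the flux ladder is exactly the edge of the single-defect band and is given by a convergent series. This holds for every flux and integer filling, without truncating the occupation. The density outside the lobe obeys Eq. (33), and Eqs. (36)–(39) give the boundary with a remainder of fifth order that is uniform in the flux.

In a shallow trap, to the extent that the local density approximation holds, Eq. (33) describes the density profile next to a Mott plateau. Tuning the flux should change the edge from a square root to a fourth root. For $K\ne J$, this should happen at different fluxes on the inner and outer edges of the plateau.

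The threshold $J_0$ depends on $n_0$ and $K/J$, and we expect the value implied by our estimates to be far below the tip of the lobe. We therefore make no claim about the tip or about the re-entrance reported in Ref. [4]. Our bounds also do not decide whether the dilute gas occupies one band minimum or both. That question depends on the scattering between defects, for which the convergent Hamiltonian of Eq. (13) provides a starting point.
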